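\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sI{{\mathcal I}}
\newcommand\sO{{\mathcal O}}
\newcommand\sEnd{{\mathcal End}}
\newcommand\sHom{{\mathcal Hom}}
\newcommand\bP{{\mathbb P}}
\newcommand\bk{{\mathbf k}}
\newcommand\End{{\rm End}}
\newcommand\Hom{{\rm Hom}}

\begin{document}
\title{Birational models with rigid tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

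\begin{abstract}
Every complex projective manifold of dimension at least three without holomorphic one-forms can be blown up, in points and smooth curves, to a manifold whose tangent bundle is infinitesimally rigid. In particular, rigidity of the tangent bundle does not characterize projective space among rational threefolds. Neither hypothesis can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first order deformations of the tangent bundle of a fixed compact complex manifold $X$ form the space $H^1(X,\sEnd(T_X))$. For Calabi--Yau threefolds this space arose in string theory and was studied by Huybrechts \cite{Huy95}. Peternell \cite{Pet20} asked for which manifolds it reduces to the summand $H^1(X,\sO_X)$.

\begin{notation}
We write $\sE_X=\sEnd(T_X)/\sO_X\simeq\sEnd_0(T_X)$ and $q(X)=h^1(X,\sO_X)$. The bundle $T_X$ is \emph{simple} if $H^0(X,\sE_X)=0$, and \emph{rigid} if $H^1(X,\sE_X)=0$. In the language of \cite{Pet20}, rigid means without genuine first order deformation.
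\end{notation}

Among K\"ahler surfaces, only $\bP_2$ and certain ball quotients have rigid tangent bundle \cite[Theorem 1.4]{Pet20}; the case of general type goes back to \cite{CWY03}. For threefolds, \cite[Theorem 1.5]{Pet20} shows that $T_X$ is not rigid in a number of cases, including the following:
\begin{enumerate}
\item[(a)] $X$ is rationally connected and $c_1^3(X)\leq 63$;
\item[(b)] $X$ is the blow-up of a curve $C\subset Y$, where $T_Y$ is simple and $-K_Y\cdot C\geq 2$.
\end{enumerate}
Peternell asked whether $\bP_n$ is the only compact K\"ahler manifold with rigid tangent bundle, apart from ball quotients and their products \cite[Question 1.6]{Pet20}. Hypersurfaces were studied further in \cite{CCH25}. Counterexamples were found by Gavran \cite{Gav21}, who treats manifolds of ${\rm K3}^{[2]}$-type, and by Wan \cite{Wan26}, who treats a free quotient of an intersection of four quadrics in $\bP_7$. These are special manifolds with trivial canonical bundle, and they leave open whether the bound in (a) is needed.

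We prove that, from dimension three on, rigidity imposes no birational restriction at all on manifolds with $q=0$.

\begin{theorem}\label{main}
Let $Y$ be a projective manifold of dimension $n\geq 3$ with $q(Y)=0$. Then there is a manifold $X$, obtained from $Y$ by blowing up finitely many points and then finitely many disjoint smooth curves, such that
$$H^0(X,\sEnd_0(T_X))=H^1(X,\sEnd_0(T_X))=0.$$
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Every birational class of projective manifolds with $q=0$ and dimension at least three contains counterexamples to \cite[Question 1.6]{Pet20}, of arbitrarily large Picard number.
\item $\bP_n$ is the only rationally connected $n$-fold with rigid tangent bundle if and only if $n\leq 2$.
\item The numerical hypotheses in {\rm (a)} and {\rm (b)} cannot be omitted, even for rational threefolds other than $\bP_3$.
\end{enumerate}
\end{corollary}

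The hypothesis in (b) can however be weakened; see Proposition \ref{single}. By the result on surfaces, Theorem \ref{main} fails for $n=2$. It also fails without the assumption on $q$, for an arithmetic reason.

\begin{theorem}\label{alb}
Let $X$ be a projective manifold of dimension $n\geq 2$ with rigid tangent bundle. Then the Albanese variety of $X$ can be defined over $\overline{\mathbb Q}$.
\end{theorem}

For instance, if $E$ is an elliptic curve with transcendental $j$-invariant, then no projective manifold birational to $E\times\bP_{n-1}$ has rigid tangent bundle.

The idea behind Theorem \ref{main} is as follows. Blowing up points makes $H^1(\sE)$ larger. Blowing up a suitable curve through very many of these points creates no new classes, and imposes linear conditions on the old ones. So we need many points on each curve and many curves through each point. We obtain such configurations from grids in a high power of a curve, which we map to $\bP_n$ and pull back by a finite map $Y\to\bP_n$. The classes that survive turn out to have poles only along the ramification divisor. Two such configurations, for two different finite maps, then leave nothing. The passage from a finite grid to a rational section is in the spirit of the algebraic versions of Hartogs' theorem on separate regularity \cite{Pal78}.

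We do not close the gap between Theorems \ref{main} and \ref{alb}.

\begin{question}
Does every projective manifold of dimension at least three that is defined over $\overline{\mathbb Q}$ have a birational model with rigid tangent bundle?
\end{question}

\section{Some general results}

Let $Y$ be a projective manifold and $C\subset Y$ a smooth subvariety of pure codimension $c\geq 2$, not necessarily connected. Put
$$Q_C=\sHom(T_Y|C,N_C)/\sO_C,\qquad \bar Q_C=\sHom(T_C,N_C),$$
where $\sO_C$ is spanned by the projection to the normal bundle. There is a natural surjection $\sE_Y\to Q_C$ and an exact sequence
$$0\to\sEnd_0(N_C)\to Q_C\to\bar Q_C\to 0.$$
For points, and for curves in threefolds, the first part of the next lemma is essentially contained in \cite{Pet20}.

\begin{lemma}\label{blow}
Let $\pi:X\to Y$ be the blow-up of $C$. Then $\pi_*\sE_X=\ker(\sE_Y\to Q_C)$. The sheaf $R^1\pi_*\sE_X$ is $T_C$ if $c\geq 3$, and an extension of $N_C$ by $T_C$ if $c=2$.
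\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor. Recall that $\pi_*T_X=\ker(T_Y\to N_C)$ and that $R^i\pi_*T_X=0$ for $i>0$. Consider
$$0\to T_X\otimes\pi^*\Omega^1_Y\to\sEnd(T_X)\to T_X|E\otimes\Omega^1_{E/C}\to 0.$$
The last term is filtered with quotients $\sEnd(T_{E/C})$, $\pi^*T_C\otimes\Omega^1_{E/C}$ and $\Omega^1_{E/C}(-1)$. The first of these has direct image $\sO_C$ and no higher direct images. The second has only $R^1\pi_*=T_C$. The third has no direct image, and its $R^1\pi_*$ is $N_C$ for $c=2$ and zero otherwise. This gives $R^1\pi_*\sE_X$. Since the identity maps to the generator of $\sO_C$, we also get $\pi_*\sEnd(T_X)=\sO_Y\cdot{\rm id}+\pi_*T_X\otimes\Omega^1_Y$.
\end{proof}

From now on $\dim Y=n\geq 3$. We fix the universal extension
$$0\to\sE_Y\to\sF\to H^1(Y,\sE_Y)\otimes\sO_Y\to 0.$$
For a smooth curve $C\subset Y$, let $\sF_C$ and $\bar\sF_C$ be the push-outs of $\sF|C$ along $\sE_Y|C\to Q_C$ and $\sE_Y|C\to\bar Q_C$. A section of $\bar\sF_C$ is \emph{admissible} if it comes from $H^0(C,\sF_C)$.

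\begin{definition}\label{config}
A \emph{configuration} consists of a finite non-empty set $P\subset Y$ and finitely many smooth, possibly disconnected, curves $C_i\subset Y$ such that
\begin{enumerate}
\item two of the curves meet only in points of $P$, and with distinct tangents;
\item each component of $C_i$ has genus at least two, and $H^0(\sEnd_0(N_{C_i}))=0$;
\item $H^0(\bar Q_{C_i}(-P))=0$, where $P$ stands for the reduced divisor $P\cap C_i$.
\end{enumerate}
A family of vectors $a_p\in\sF(p)$, $p\in P$, is \emph{compatible} if for every $i$ the images of the $a_p$ in $\bar\sF_{C_i}(p)$, $p\in P\cap C_i$, are the values of an admissible section.
\end{definition}

\begin{proposition}\label{criterion}
Given a configuration, let $Y'$ be the blow-up of $P$, and let $X$ be the blow-up of $Y'$ along the strict transforms $C_i'$. If every compatible family is the restriction of a global section of $\sF$, then $T_X$ is rigid.
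\end{proposition}

\begin{proof}
The $C'_i$ are disjoint by (1). Let $C=C_i$ and identify $C'$ with $C$. In local coordinates one sees that $T_{Y'}|C'$ is the subsheaf of $T_Y|C$ generated by $T_C$ and $(T_Y|C)(-P)$. Hence
$$N_{C'}=N_C(-P),\qquad Q_{C'}=\ker\bigl(Q_C\to\bar Q_C|_{P\cap C}\bigr).$$
By (2) and (3), none of $T_{C'}$, $N_{C'}$, $Q_{C'}$ has a section. Here we use that $N_C$ embeds into $\bar Q_C=N_C\otimes K_C$. Applying Lemma \ref{blow} and the Leray spectral sequence to both blow-ups, we obtain
$$H^1(X,\sE_X)=\ker\Bigl(H^1(Y,\sI_P\sE_Y)\to\bigoplus_iH^1(C_i,Q_{C'_i})\Bigr).$$
Represent a class in this kernel by a \v Cech cocycle $\zeta_{\alpha\beta}$, and let $e$ be its image in $H^1(Y,\sE_Y)$. Then $\zeta_{\alpha\beta}=a_\alpha-a_\beta$, with local sections $a_\alpha$ of $\sF$ lifting $e$. The values $a_p=a_\alpha(p)$ do not depend on $\alpha$.

On $C$ the image of $\zeta_{\alpha\beta}$ is $b_\alpha-b_\beta$, with local sections $b_\alpha$ of $Q_{C'}$. So the $a_\alpha-b_\alpha$ glue to a section of $\sF_C$, which agrees with $a_p$ in $\bar\sF_C(p)$. Thus $(a_p)$ is compatible, and $a_p=w(p)$ for some $w\in H^0(Y,\sF)$. As $P\neq\emptyset$, the section $w$ lifts $e$. The $a_\alpha-w$ are then sections of $\sI_P\sE_Y$ with coboundary $\zeta_{\alpha\beta}$.
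\end{proof}

\section{Finite covers of projective space}\label{covers}

In Sections \ref{covers}--\ref{regular} we assume $q(Y)=0$. Let $B=\bP_n$ be the space of lines in $V=\mathbb C^{n+1}$. Let $\varphi:Y\to B$ be a finite morphism whose differential $\delta:T_Y\to T:=\varphi^*T_B$ is non-zero at every point. A general linear projection has this property, because $n^2>n$. Let $R$ be the divisor of $\det\delta$ and $\Delta=\varphi(R)$. We write $\sO_Y(1)=\varphi^*\sO_B(1)$.

The maps $A\mapsto\delta A$ and $h\mapsto h\delta^{-1}$ give inclusions of locally free sheaves
$$\sE_Y\ \subset\ \sH:=\sHom(T_Y,T)/\sO_Y\delta\ \subset\ \sH^+:=(\varphi^*\sE_B)(R).$$
Let $\sF\subset\sG\subset\sG^+$ be the corresponding push-outs of $\sF$. They agree outside $R$. We put
$$W=H^0(Y,\sG).$$
This is a finite-dimensional space of rational sections of $\sF$, regular outside $R$.

The next lemma is the only place where $q(Y)=0$ is used.

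\begin{lemma}\label{neg}
$H^0(Y,\sG(-1))=0$.
\end{lemma}

\begin{proof}
We have $H^0(\Omega^1_Y)=0$, and $H^1(\Omega^1_Y(-1))=0$ by Akizuki--Nakano, since $n\geq 3$. The Euler sequence gives $H^0(\Omega^1_Y\otimes T(-1))=0$. As $H^1(\sO_Y(-1))=0$, it follows that $H^0(\sH(-1))=0$. Finally, $\sG/\sH$ is a trivial bundle.
\end{proof}

Choose $t\geq\max(1,\deg\Delta)$ so large that both $\varphi_*\sG$ and $\varphi_*\sO_Y(R)$ are subbundles of direct sums of copies of $\sO_B(t)$. Elements of $W$ thereby become tuples of forms of degree $t$.

\begin{lemma}\label{curve}
There is a smooth connected curve $\Gamma\subset B$ of genus at least two, lying on no hypersurface of degree at most $t$, such that for all $g$ in a dense open cone in $GL(V)$:
\begin{enumerate}
\item $C=\varphi^{-1}(g\Gamma)$ is a smooth curve;
\item $H^0(C,\sEnd_0(N_C)(R))=0$;
\item the restriction $W\to H^0(C,\sG|C)$ is bijective.
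\end{enumerate}
\end{lemma}

\begin{proof}
There is a simple vector bundle $E_0$ of rank $n-1$ on $B$, the Tango bundle \cite[Chapter I, \S4.3]{OSS80}. Let $\psi:B\to B$ raise the coordinates to the power $t+1$, and put $E=\psi^*E_0$. Since $\psi_*\sO_B(t)$ is a sum of line bundles of degree at most zero, $H^0(\sEnd_0(E)(t))=0$.

Let $\Gamma$ be the zero locus of a general section of $E(s)$ with $s\gg 0$. It is a smooth curve with ample canonical bundle, and $N_\Gamma=E(s)|\Gamma$. By the Koszul complex and Serre vanishing, restriction of sections from $B$ to $\Gamma$ is bijective for each of the bundles $\sO_B$, $\sO_B(t)$, $\sEnd_0(E)(t)$ and $\varphi_*\sG$. So $\Gamma$ is connected, lies on no hypersurface of degree at most $t$, and $H^0(\sEnd_0(N_\Gamma)(t))=0$.

Now (1) holds for general $g$ by Kleiman's transversality theorem \cite{Kle74}. Then $N_C=\varphi^*N_{g\Gamma}$, and (2) follows from the choice of $t$. The map in (3) is injective, since $g\Gamma$ lies on no hypersurface of degree $t$. By semicontinuity, $h^0(g\Gamma,\varphi_*\sG)\leq h^0(\Gamma,\varphi_*\sG)=\dim W$ for general $g$.
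\end{proof}

We fix $\Gamma$ and such an open cone, and call its elements \emph{good}. For good $g$ we have $T_C=(\varphi^*T_{g\Gamma})(-R)$. Hence there are surjections
$$\sH|C\to Q_C,\qquad \sH^+|C\to Q_C^+:=\bigl(\sHom(T|C,N_C)/\sO_C\bigr)(R)\to\bar Q_C,$$
compatible with the inclusion $Q_C\subset Q_C^+$. Thus $\sF_C$ is a quotient of $\sG|C$. It is a subsheaf of the push-out $\sF_C^+$ of $\sG^+|C$ along $\sH^+|C\to Q_C^+$. The kernel of $\sF_C^+\to\bar\sF_C$ is $\sEnd_0(N_C)(R)$, so Lemma \ref{curve}(2) gives injections
\begin{equation}\label{inj}
H^0(C,\sF_C)\subset H^0(C,\sF^+_C)\hookrightarrow H^0(C,\bar\sF_C).
\end{equation}

We also need singular matrices. Let $\Sigma\subset\End(V)$ consist of those $g$ whose rank is less than $n$, or whose image is a hyperplane contained in $\Delta$. This is a closed cone of codimension at least two.

\begin{lemma}\label{sigma}
If $g\notin\Sigma$, then $g\Gamma\not\subset\Delta$, and no non-zero $w\in W=H^0(B,\varphi_*\sG)$ vanishes along $g\Gamma$.
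\end{lemma}

\begin{proof}
A form of degree at most $t$ that vanishes on $g\Gamma$ vanishes on $g(V)$. This proves the first claim. It also shows that $w$ would vanish on a hyperplane, contrary to Lemma \ref{neg}.
\end{proof}

\section{Grids}\label{grids}

Put $m=2n+2$, choose an integer $r\geq 2m+(n+1)^{2m+1}$, and let $Z=\Gamma^r$. A \emph{$j$-line} is a fibre of the projection of $Z$ that forgets the $j$-th coordinate. A \emph{slice} is a subvariety $S\subset Z$ obtained by fixing the coordinates with indices in a set $I=I(S)$, at arbitrary points of $\Gamma$. The other indices are called \emph{free}.

A linear map $\sigma:V^{\otimes r}\to V$ defines a rational map $\sigma:Z\dashrightarrow B$. It is regular on the open set $U$ where $\sigma(z_1\otimes\dots\otimes z_r)\neq 0$. On the $j$-line through $z$ it is given by an endomorphism $g_j(z)$ of $V$, defined up to a scalar. We call the line \emph{good} if $g_j(z)$ is good. For $z\in U$, let $\xi_j(z)\subset T_{\sigma(z)}B$ be the image of the tangent space to this line.

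A \emph{frame} in an $n$-dimensional vector space is a set of $n+1$ lines, any $n$ of which span. An endomorphism preserving each line of a frame is scalar.

\subsection{General position}

It is essential that the next lemma holds for all slices, and not only for general ones.

\begin{lemma}\label{general}
For general $\sigma$, every slice $S$ with $|I|\leq m$ has the following properties.
\begin{enumerate}
\item For free $j$, the general $j$-line in $S$ is good.
\item For free $j$, the set $\{z\in S: g_j(z)\in\Sigma\}$ has codimension at least two.
\item Let $J$ be any set of $m$ indices. Outside a subset of codimension at least two in $S$, the map $\sigma$ is regular and the $\xi_j$, $j\in J$, are non-zero and contain a frame.
\item For every $i$, the map $(\sigma,\xi_i)$ from $S$ to the bundle of lines in $T_B$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a set of at most $2m$ indices. Let $\hat Z_L$ be the affine cone over the Segre image of $\prod_{j\notin L}\Gamma$. Then $\sigma$ induces a map
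$$\hat Z_L\to T_L:=\Hom(V^{\otimes L},V),$$
given by $\dim T_L\leq r-|L|$ general linear forms. Its fibre over $0$ has codimension $\dim T_L$. By homogeneity and semicontinuity, no fibre is larger. So the preimage of a closed cone of codimension $e$ has codimension at least $e$. We take $\sigma$ such that this holds for all $L$.

Now let $L$ contain $I$ and the indices occurring in the assertion, and fix arbitrary points $z_j\in\Gamma$, $j\in L$. Evaluation maps $T_L$ linearly onto the space of tuples
$$\bigl(v,(g_j)_{j\in L}\bigr)\in V\times\End(V)^L\quad\text{with}\quad g_j(z_j)=v\ \text{ for all }j.$$
In such a tuple each single $g_j$ is arbitrary. For $v\neq 0$, the vectors in $V/\mathbb Cv$ spanning the $\xi_j$ are arbitrary and independent of each other. This gives (1), (2) and (4). For (3), split $J$ into two sets of $n+1$ indices. The condition that neither gives a frame has codimension two, and the conditions $v=0$ and $\xi_j=0$ have codimension at least $n$.
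\end{proof}

Fix such a $\sigma$. On $U$ we have the vector bundles
$$G=\sigma^*\varphi_*\sG\ \subset\ G^+=\sigma^*\varphi_*\sG^+.$$
They agree outside $\sigma^{-1}(\Delta)$, and $G^+$ contains $\sigma^*(\sE_B\otimes\varphi_*\sO_Y(R))$ as a subbundle. Where $\xi_j\neq 0$, let $\mathfrak p_j\subset\sigma^*\sE_B$ be the subbundle of endomorphisms preserving $\xi_j$, and let
$$q_j:G^+\to\bar G_j:=G^+/\bigl(\mathfrak p_j\otimes\sigma^*\varphi_*\sO_Y(R)\bigr)$$
be the quotient map. On a good $j$-line, $q_j$ is the direct image of $\sG^+|C\to\bar\sF_C$. So we may speak of admissible sections of $\bar G_j$ on such a line. In the fibre at a point $z$ we have
\begin{equation}\label{frame}
\bigcap_{j\in J}\ker q_j=0\quad\text{if the $\xi_j(z)$, $j\in J$, contain a frame.}
\end{equation}

\subsection{Rational solutions}

Let $S$ be a slice with $|I|<m$. A \emph{rational solution} on $S$ is a rational section $a$ of $G^+|S$ such that
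\begin{itemize}
\item $q_ia=0$ for all $i\in I$;
\item for each free $j$, the restriction of $q_ja$ to the general $j$-line in $S$ is regular and admissible.
\end{itemize}
For $w\in W$, the section $\sigma^*w$ is a rational solution on $Z$.

\begin{proposition}\label{rational}
If $I\neq\emptyset$, every rational solution on $S$ is zero. Every rational solution on $Z$ is of the form $\sigma^*w$ with $w\in W$.
\end{proposition}

\begin{proof}
We use descending induction on $|I|$. Let $a$ be a rational solution on $S$.

\smallskip\noindent
\emph{Step 1: $a$ has no poles.} Suppose that $a$ has a pole of order $e>0$ along a prime divisor $D\subset S$. Let $H$ be the set of free $j$ such that $D$ meets the general $j$-line. Then $H\neq\emptyset$, and $D$ is the preimage of a prime divisor $D_0\subset\Gamma^H$. Let $f$ be a local equation of $D_0$ at its generic point. The leading coefficient $a'=(f^ea)|D$ is non-zero.

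By Lemma \ref{general}(3), all $q_j$ are defined at the generic point of $D$. For $j\in H$, the section $q_ja$ has no pole along $D$. Hence $q_ia'=0$ for all $i\in I\cup H$. If $|I\cup H|\geq m$, this contradicts \eqref{frame} and Lemma \ref{general}(3).

So $|I\cup H|<m$. A general fibre $S'$ of $D\to D_0$ is a slice with $I(S')=I\cup H$, and $a'|S'\neq 0$. We claim that $a'|S'$ is a rational solution, which contradicts the induction hypothesis.

Let $j\notin I\cup H$. The direct images of the sheaves $\sF_C$ form a vector bundle on the union of the good $j$-lines in $S$. This union meets $D$, by Lemma \ref{general}(1) for $S'$. Since $f$ is constant on $j$-lines, $q_j(f^ea)$ lifts to a rational section $s$ of this bundle, whose polar divisors are unions of $j$-lines. If $s$ had a pole along $D$, its leading coefficient would give a non-zero section of $\sF_C$, for the general $j$-line in $D$, with image zero in $\bar\sF_C$. This is excluded by \eqref{inj}. So $s|D$ is defined. It is regular on the general $j$-line in $D$ and lifts $q_ja'$. The claim follows.

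\smallskip\noindent
\emph{Step 2: $a$ is a section of $G$ on $S\cap U$.} We have to check this at the generic point $\eta$ of each component of $S\cap\sigma^{-1}(\Delta)$. By Lemmas \ref{sigma} and \ref{general}(2), such a component is not a union of $j$-lines, for any free $j$. So $\eta$ lies on the generic $j$-line. On this line, $a$ induces a section of $\sF_C^+$ whose image in $\bar\sF_C$ is admissible. By \eqref{inj}, this section lies in $\sF_C$.

By Lemma \ref{general}(3), there are three free indices, say $1,2,3$, such that $\xi_1,\xi_2,\xi_3$ are independent at $\eta$. Let $\Lambda$ be the local ring of $(S\cap U)\times_BY$ at a point over $\eta$. Choose a basis of $T\otimes\Lambda$ whose first three vectors span $\xi_1,\xi_2,\xi_3$. Put $d=\det\delta$, and write $a=a_0+[u/d]$ with $a_0\in\sF\otimes\Lambda$ and $u\in\End(T\otimes\Lambda)$.

For $j=1,2,3$, the image of $[u/d]$ in $Q_C^+$ lies in $Q_C$. This means that there are $\lambda_j\in\Lambda$ such that
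$$(\text{row $i$ of }u\delta)\equiv\lambda_j\cdot(\text{row $i$ of }\delta)\pmod d\qquad\text{for all }i\neq j.$$
Since $\delta$ is nowhere zero, some row $i$ of $\delta$ contains a unit. Choose distinct $j,j'\in\{1,2,3\}\setminus\{i\}$. Then $\lambda_j\equiv\lambda_{j'}$ modulo $d$, and therefore $u\delta=\lambda_j\delta+dh$ for some matrix $h$ over $\Lambda$. Thus $[u/d]=[h\delta^{-1}]$ lies in $\sH\otimes\Lambda$, as required.

\smallskip\noindent
\emph{Step 3: $a=\sigma^*w$ with $w\in W$.} Fix a free $j$. By Lemma \ref{curve}(3), on the general $j$-line $\ell\subset S$ we have $a=\sigma^*w(\ell)$ for a unique $w(\ell)\in W$. This defines a rational map $w$ from the smooth projective variety of $j$-lines in $S$ to $W$.

Suppose $w$ has a pole along a prime divisor, and let $\ell$ be a general point of that divisor. Since $a$ is a regular section of $G$, the leading coefficient of $w$ at $\ell$ is a non-zero element of $W$ vanishing on $\sigma(\ell\cap U)$. By Lemma \ref{sigma}, the matrix of $\ell$ lies in $\Sigma$. This contradicts Lemma \ref{general}(2). So $w$ has no poles and is constant.

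\smallskip\noindent
\emph{Step 4.} Suppose there is an index $i\in I$. Then $q_i\sigma^*w=0$ on $S$. By Lemma \ref{general}(4), at a general point $y\in Y$ the vector $w(y)$ lies in $\sE_Y(y)$ and preserves a general line in $T_yY$. Hence $w=0$.
\end{proof}

\subsection{Finite grids}

A \emph{grid} of size $M=(M_j)$ in a slice $S$ is a product $\Pi=\prod_{j\text{ free}}\Pi_j$, where $\Pi_j\subset\Gamma$ has $M_j$ elements. Its \emph{lines} are the $j$-lines through its points, for free $j$. A \emph{solution on $\Pi$} is a family of vectors $a(z)\in G^+(z)$, $z\in\Pi$, such that
\begin{itemize}
\item $q_ia(z)=0$ for all $i\in I$;
\item on each $j$-line of $\Pi$, the $q_ja(z)$ are the values of an admissible section.
\end{itemize}

Let $\bk\subset\mathbb C$ be a countable algebraically closed field over which the objects of Section \ref{covers} are defined. A complex point of an irreducible $\bk$-variety is \emph{generic} over $\bk$ if it lies on no proper closed subvariety defined over $\bk$. We assume that the tuple formed by $\sigma$, the fixed coordinates of $S$ and the points of the $\Pi_j$ is generic over $\bk$. Then Lemma \ref{general} applies to $\sigma$, and all lines of $\Pi$ are good. Any two such tuples are conjugate under ${\rm Aut}(\mathbb C/\bk)$, so the dimension of the space of solutions depends only on $I$ and $M$.

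\begin{proposition}\label{finite}
Let $|I|\leq m$, and let all $M_j$ be sufficiently large. If $I\neq\emptyset$, every solution on $\Pi$ is zero. If $I=\emptyset$, every solution on $\Pi$ is the restriction of $\sigma^*w$ for some $w\in W$.
\end{proposition}

\begin{proof}
We use descending induction on $|I|$. The case $|I|=m$ follows from \eqref{frame}. Let $|I|<m$. The good lines form a bounded family. So for large $M_j$, a section of $\bar G_j$ on a good line is determined by its values at $M_j$ points.

Enlarge $\Pi_j$ by one generic point $x_j$, and consider a solution on the enlarged grid that vanishes on $\Pi$. Its admissible sections on the $j$-lines are zero. So on the new layer $\{z_j=x_j\}$ it is a solution for the index set $I\cup\{j\}$, and it vanishes by induction. Thus, for large $M$, restriction of solutions from a larger generic grid is injective. Increasing $M$ until the dimension of the space of solutions is minimal, we may assume that all these restrictions are bijective.

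Let $a$ be a solution on $\Pi$. Let $\bk'\supset\bk$ be a countable algebraically closed field over which $\sigma$, $S$, $\Pi$ and $a$ are defined. For $x\in S$ generic over $\bk'$, the solution $a$ extends uniquely to the grid $\prod(\Pi_j\cup\{x_j\})$. The extension is the unique solution of a system of linear equations over $\bk'(x)$. Its value at $x$ therefore defines a rational section $\tilde a$ of $G^+|S$ over $\bk'$. By uniqueness, the extension of $a$ to any larger generic grid agrees with $\tilde a$ at all grid points that are generic over $\bk'$.

Clearly $q_i\tilde a=0$ for $i\in I$. Let $j$ be free, and let $s$ be the admissible section which the extension determines on the $j$-line through $x$. Adjoining a further generic point to $\Pi_j$, we see that $q_j\tilde a=s$ at a generic point of this line, and hence on the whole line. So $\tilde a$ is a rational solution.

The linear map $a\mapsto\tilde a$ is injective. Indeed, suppose $\tilde a=0$, and let $\Pi'$ be a grid of size $M$ that is generic over $\bk'$. The extension of $a$ to $\prod(\Pi_j\cup\Pi'_j)$ vanishes on $\Pi'$, so it is zero. For $I=\emptyset$, the map sends $\sigma^*w|\Pi$ to $\sigma^*w$. Now apply Proposition \ref{rational}.
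\end{proof}

\section{Regular manifolds}\label{regular}

\begin{proof}[Proof of Theorem \ref{main}]
Choose two general linear projections $\varphi_1,\varphi_2:Y\to B$. Their ramification divisors have no common component. We apply Section \ref{covers} to each of them, and obtain curves $\Gamma_\nu$ and spaces $W_\nu$ of rational sections of $\sF$, for $\nu=1,2$. A section in both spaces is regular in codimension one, so
\begin{equation}\label{cap}
W_1\cap W_2=H^0(Y,\sF).
\end{equation}
Let $\bk$ be a countable algebraically closed field of definition for all these data. Let $l>\dim(W_1+W_2)$, and let $(y_1,\dots,y_l)\in Y^l$ be generic over $\bk$. Then
\begin{equation}\label{eval}
W_1+W_2\to\bigoplus_{\mu=1}^l\sF(y_\mu)\quad\text{is injective.}
\end{equation}
Choose $r>l$ as in Section \ref{grids}, and then a large integer $M\geq l$.

\smallskip\noindent
\emph{Step 1: the two grids.} We make the following choices first for $\nu=1$ and then for $\nu=2$. Let $\bk_\nu\supset\bk$ be a countable algebraically closed field over which the $y_\mu$ and all earlier choices are defined. Let $\Pi^\nu\subset\Gamma_\nu^r$ be a grid of size $(M,\dots,M)$, generic over $\bk_\nu$. Mark $l$ points $z^1,\dots,z^l\in\Pi^\nu$, any two of which differ in every coordinate.

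We regard points of the grid as tensors. A line $\ell$ of the grid spans a subspace $V_\ell\simeq V$ of $V^{\otimes r}$. We claim:
\begin{equation}\label{indep}
\text{the sum of $V_\ell$ and the $\mathbb Cz^\mu$ with $z^\mu\notin\ell$ is direct.}
\end{equation}
Indeed, let $z^\mu\notin\ell$. As $r>l$, we can assign distinct coordinates to $\ell$ and to the other marked points, in which these are constant and differ from $z^\mu$. This gives a tensor product of linear forms that kills $V_\ell$ and the other marked points, but not $z^\mu$. In the same way, the marked points are linearly independent.

Let $\sigma_\nu$ be generic over $\bk_\nu(\Pi^\nu)$ in the vector space of those $\sigma$ that map $z^\mu$ into the line $b_\mu=\varphi_\nu(y_\mu)$ for all $\mu$. The triple $(\Pi^\nu,(b_\mu),\sigma_\nu)$ is a generic point over $\bk$ of a vector bundle over an open subset of $\Gamma_\nu^{rM}\times B^l$. The total space of this bundle dominates the space of pairs $(\Pi,\sigma)$. So $(\Pi^\nu,\sigma_\nu)$ is generic over $\bk$, and Proposition \ref{finite} applies.

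Put $P_\nu=\varphi_\nu^{-1}(\sigma_\nu(\Pi^\nu))$ and $P=P_1\cup P_2$. The map $\varphi_\nu$ is \'etale along $P_\nu$, and every $y_\mu$ lies in $P_1\cap P_2$. To each line $\ell$ of $\Pi^\nu$ we attach the smooth curve $C_\ell=\varphi_\nu^{-1}(\sigma_\nu(\ell))$.

\smallskip\noindent
\emph{Step 2: these points and curves form a configuration.} Condition (2) of Definition \ref{config} follows from Lemma \ref{curve}. Condition (3) holds for large $M$, because the curves belong to two bounded families and each component contains at least $M$ points of $P$.

For condition (1) we use a consequence of \cite{Kle74} and $n\geq 3$. Two curves in $B$ become disjoint after a general projective transformation of one of them. Suppose both pass through a point $b$, and the first is smooth there. The stabilizer of $b$ is transitive on $B\setminus\{b\}$ and on the tangent directions at $b$. So after moving the first curve by a general element of the stabilizer, the curves meet only at $b$, and the first has a general tangent direction there.

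Let $\ell\neq\ell'$ be lines of the same grid. If they are disjoint, then $V_\ell\cap V_{\ell'}=0$, so their matrices form a generic pair. Then $C_\ell\cap C_{\ell'}=\emptyset$. If they meet in a point $z$, then $V_\ell\cap V_{\ell'}=\mathbb Cz$. Their matrices are then generic subject to giving the same image of $z$. So $C_\ell$ and $C_{\ell'}$ meet only over $\sigma_\nu(z)$, and with distinct tangents.

Next let $\Theta\subset B$ be the image under $\varphi_2$ of all curves attached to $\Pi^1$. It is a curve defined over $\bk_2$. Let $\ell$ be a line of $\Pi^2$; it contains at most one marked point. If it contains none, then by \eqref{indep} its matrix is generic over $\bk_2$, and $\sigma_2(\ell)\cap\Theta=\emptyset$. If $z^\mu\in\ell$, then its matrix is generic subject to $\sigma_2(z^\mu)=b_\mu$. So $\sigma_2(\ell)$ meets $\Theta$ only at $b_\mu$, and has a generic tangent direction there. Therefore $C_\ell$ meets the curves attached to $\Pi^1$ only in points of $P_2$, and with distinct tangents.

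\smallskip\noindent
\emph{Step 3: conclusion.} Let $(a_p)_{p\in P}$ be a compatible family. For $z\in\Pi^\nu$, the fibre $G^+(z)$ is the sum of the $\sF(p)$ with $\varphi_\nu(p)=\sigma_\nu(z)$. So $(a_p)$ defines a solution on $\Pi^\nu$. By Proposition \ref{finite}, there are $w_\nu\in W_\nu$ with $a_p=w_\nu(p)$ for all $p\in P_\nu$. In particular $w_1(y_\mu)=w_2(y_\mu)$ for all $\mu$. By \eqref{eval} and \eqref{cap}, $w_1=w_2$ is a global section of $\sF$. Proposition \ref{criterion} now shows that the blow-up $X$ of the configuration has rigid tangent bundle.

Finally, Lemma \ref{blow} gives $H^0(X,\sE_X)\subset H^0(Y,\sI_P\sE_Y)$, and the latter space is zero by \eqref{eval}.
\end{proof}

\section{Threefolds and single blow-ups}

\begin{proof}[Proof of Corollary \ref{cor}]
Blow up any number of points of $Y$ and apply Theorem \ref{main}. The result contains rational curves and has Picard number at least two. So it is neither $\bP_n$ nor a product of ball quotients. This proves (1). Together with \cite[Theorem 1.4]{Pet20} it proves (2).

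For (3), take $Y=\bP_3$. The resulting threefold is rational and has rigid tangent bundle. It is the blow-up of a connected curve in a threefold that is itself an iterated blow-up of $\bP_3$. By Lemma \ref{blow}, the latter threefold has simple tangent bundle.
\end{proof}

In the other direction we can improve statement (b) of the introduction. Part (1) below was proved in \cite{Pet20} under the assumption that $T_Y$ is simple, and we use the same residue sequence.

\begin{proposition}\label{single}
Let $Y$ be a projective manifold of dimension $n\geq 3$, and let $\pi:X\to Y$ be the blow-up of a smooth connected curve $C$. Then $T_X$ is not rigid in each of the following cases:
\begin{enumerate}
\item $C$ is rational;
\item $n=3$, the bundle $T_Y$ is simple, and $-K_Y\cdot C\geq 2-g(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $N_C$ is a sum of line bundles, a non-zero vector field on $C$ lifts to a vector field $v$ on the exceptional divisor $E$. The sequence
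$$0\to\sEnd(T_X)\to\Omega^1_X(\log E)\otimes T_X\to T_X|E\to 0$$
sends $v$ to a class in $H^1(X,\sEnd(T_X))$. This class has trace zero, because $v$ is tangent to $E$.

If the class vanishes, then $v$ is the residue of a section $A$ of the middle term. By Hartogs' theorem, $A$ comes from an endomorphism $A_Y$ of $T_Y$. Choose local coordinates with $C=\{x_2=\dots=x_n=0\}$. The residue of $A$ is the restriction to $E$ of the lift of $A_Y(\sum_{i\geq 2}x_i\partial/\partial x_i)$. This vector field vanishes along $C$. So $v$ is tangent to the fibres of $E\to C$, a contradiction.

(2) By Lemma \ref{blow}, $H^0(C,Q_C)$ injects into $H^1(X,\sE_X)$. Adjunction and Riemann--Roch give $\chi(N_C\otimes\Omega^1_Y|C)=-K_Y\cdot C$. Hence $\chi(Q_C)=-K_Y\cdot C+g(C)-1>0$.
\end{proof}

\section{Irregular manifolds}

\begin{proof}[Proof of Theorem \ref{alb}]
Let $\kappa\in H^1(X,T_X)$ and $\alpha\in H^0(X,\Omega^1_X)$. The class $\kappa\otimes\alpha\in H^1(X,\sEnd(T_X))$ has trace $\alpha(\kappa)\in H^1(X,\sO_X)$. By rigidity, $\kappa\otimes\alpha=\frac1n\alpha(\kappa)\,{\rm id}$. Composing with $\alpha:T_X\to\sO_X$ and using $n\geq 2$, we get
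\begin{equation}\label{quad}
\alpha(\kappa)\cup\alpha=0\quad\text{in }H^1(X,\Omega^1_X).
\end{equation}

Spread $X$ out to a smooth polarized family over a smooth irreducible variety $S$, all defined over $\overline{\mathbb Q}$, such that $X$ is the fibre over a point $s$ that is generic over $\overline{\mathbb Q}$. Let $h$ be the class of the polarization, and let $\kappa$ be the Kodaira--Spencer class of a tangent vector at $s$. The derivative of the period map of $H^1$ in this direction is the symmetric bilinear form
$$(\alpha,\beta)\mapsto\int_X\alpha(\kappa)\cup\beta\cup h^{n-1}$$
on $H^0(X,\Omega^1_X)$. It vanishes by \eqref{quad}.

After replacing $S$ by a variety \'etale over it, the Picard varieties of the fibres define a morphism, over $\overline{\mathbb Q}$, from $S$ to a fine moduli space of polarized abelian varieties with level structure. Its differential vanishes at the generic point $s$, so it is constant. Hence ${\rm Pic}^0(X)$ can be defined over $\overline{\mathbb Q}$, and so can its dual ${\rm Alb}(X)$.
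\end{proof}

\end{document}
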